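\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumptions}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Se}{\mathcal S_\e}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\MM}{\mathbb M}
\newcommand{\DD}{\mathbb D}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Uniform regularity for the Landau-Fermi-Dirac equation]{Regularity uniform in the quantum parameter for the Landau-Fermi-Dirac equation with Coulomb potential}
\author{Claude}
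\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions to the homogeneous Landau-Fermi-Dirac equation with Coulomb potential obey, for positive times, $L^\infty$ and Sobolev bounds which do not depend on the quantum parameter $\e$. The $L^\infty$ bound is uniform in time and involves only the mass, the energy, the entropy and one moment of the initial datum. No smallness, symmetry or pointwise non saturation is assumed. The main new tool is an identity showing that, away from saturation, the Fermi-Dirac Fisher information is nonincreasing up to an error of order $\e$. We also prove that no Fisher information with concave mobility is exactly monotone when $\e>0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
This paper is concerned with a spatially homogeneous gas of fermions undergoing grazing Coulomb collisions. Its density $f=f(t,v)$, $v\in\R^3$, solves the Landau-Fermi-Dirac (LFD) equation
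\begin{equation}\label{LFD}
\partial_tf=\Q(f):=\nabla\cdot\int_{\R^3}a(v-v_*)\big(F_*\nabla f-F\nabla f_*\big)\dd v_*,\qquad f(0)=f_0,
\end{equation}
where a star denotes evaluation at $v_*$ and
$$F=f(1-\e f),\qquad a(z)=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).$$
The \emph{quantum parameter} $\e>0$ is proportional to $\hbar^3$, and the exclusion principle takes the form $0\le f\le\e^{-1}$. For $\e=0$ one recovers the Landau-Coulomb equation. The smooth equilibria are, up to translation, the Fermi-Dirac statistics
\begin{equation}\label{FD}
\mathcal M_{\alpha,\beta}(v)=\frac{e^{\alpha-\beta|v|^2}}{1+\e\,e^{\alpha-\beta|v|^2}},\qquad\alpha\in\R,\ \beta>0.
\end{equation}

\subsection{The difficulty and our contribution in short}
For fixed $\e$, Golding, Gualdani and Zamponi \cite{GGZ} constructed global smooth solutions to \eqref{LFD}. Their estimates rest on the bound $f\le\e^{-1}$, and they regarded estimates uniform in $\e$ as out of reach. The classical equation was later settled by Guillen and Silvestre \cite{GS}, who showed that the Fisher information decreases along its flow. Smoothing of rough data followed in \cite{Ji,DGGL}, and Xu \cite{Xu} has obtained for $\e=0$ an $L^\infty$ bound depending only on mass, energy and entropy. All these works on the classical equation use the product structure of the Landau operator, which \eqref{LFD} does not have. In their recent paper on the inhomogeneous problem, Golding and Henderson \cite[Section 1.1.1]{GH} list two questions on \eqref{LFD} as largely open:
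\begin{enumerate}
\item Can the regularity estimates be made uniform in $\e$ in the Coulomb case?
\item Is there a monotone Fisher information functional, as for $\e=0$?
\end{enumerate}
We answer the first one positively. We answer the second one negatively for a class of functionals containing the natural candidates.

\medskip\noindent
Our starting point is the method of Alonso, Bagland and Lods \cite{ABL} for hard potentials, extended to moderately soft ones in \cite{ABDL}. They estimate weighted $L^1$ and $L^2$ norms together, using of the exclusion principle only that $0\le1-\e f\le1$. The resulting $L^\infty$ bound does not depend on $\e$. It therefore keeps $1-\e f$ away from zero for small $\e$, and the quantum dissipation can then be compared with the classical one.

For the Coulomb potential this chain of implications breaks in two places. The $L^2$ estimate is superlinear and closes only for a short time. Moreover, moments are not created, and the friction which controls them carries the factor $1-\e f$. Thus non saturation, which is a conclusion in \cite{ABL}, is needed here as a hypothesis.

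\medskip\noindent
We close the chain into a loop. The short time $L^1$--$L^2$ estimate brings the solution into the region $\e f\le1/20$. In that region we compare the dissipation of the \emph{Fisher information}, rather than that of the entropy, with its classical counterpart. This bounds the $L^2$ moment, which bounds $\|f\|_\infty$, which keeps the solution in the region. Time dependent weights give moments that are uniform in time, so the argument can be restarted on every unit interval.

\subsection{Notations}
We write $\jv=(1+|v|^2)^{1/2}$, $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\Sch$ for the Schwartz space, and
$$m_s(f)=\int f\jv^s\dd v,\qquad\|f\|_{H^k_\ell}^2=\sum_{|\nu|\le k}\int|\partial^\nu f|^2\jv^\ell\dd v.$$
The classical and Fermi-Dirac entropies are
$$H(f)=\int f\log f\dd v,\qquad\Se(f)=-\frac1\e\int\big[\e f\log(\e f)+(1-\e f)\log(1-\e f)\big]\dd v.$$
For smooth $f$ we set $q=\nabla f/F$ where $F>0$ and $q=0$ elsewhere. Since $\nabla f=0$ where $F=0$, we have $\nabla f=Fq$ everywhere. With $z=v-v_*$ and $\Omega=z\times(q-q_*)$, the Fermi-Dirac Fisher information and the entropy production are
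$$\I(f)=\int F|q|^2\dd v,\qquad\D(f)=\frac12\iint FF_*\frac{|\Omega|^2}{|z|^3}\dd v\dd v_*.$$
Along a solution we write $m_s(t)$, $\I(t)$, $\D(t)$. Unless stated otherwise, constants do not depend on $\e$.

\subsection{Main results}
We work with the following initial data.

\begin{hyp}\label{hyp}
The datum satisfies $0\le f_0\le\e^{-1}$ and $\Se(f_0)>0$, has finite moments of all orders, and
\begin{equation}\label{norm}
\int f_0\,(1,v,|v|^2)\dd v=(1,0,3).
\end{equation}
We fix $H_0$ and $\mm_0$ such that $H(f_0)\le H_0$ and $m_{18}(f_0)\le\mm_0$.
\end{hyp}

\noindent
The normalization \eqref{norm} is reached by translation and scaling. The condition $\Se(f_0)>0$ only excludes data with values in $\{0,\e^{-1}\}$. Throughout, $f$ is the unique solution given by \cite{GGZ}, see Section \ref{sec:wp}.

\begin{theo}\label{main}
There are a numerical exponent $N\ge1$ and constants $C,\e_\star>0$, depending only on $H_0$ and $\mm_0$, such that the following holds under Assumptions \ref{hyp}.

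\smallskip\noindent
(i) \textbf{(Generation)} For every $\e>0$,
$$\|f(t)\|_\infty\le C\,(1+t^{-N}),\qquad\forall\,t>0.$$
(ii) \textbf{(Propagation)} For every $\e>0$, $\ \sup_{t\ge0}\|f(t)\|_\infty\le C\,(1+\|f_0\|_\infty)^N$.

\smallskip\noindent
(iii) \textbf{(Moments and Fisher information)} Let $\e\le\e_\star$. For $s\ge1$ one has $\sup_{t\ge0}m_s(t)\le C_s\,m_s(0)$, with $C_s$ depending only on $s$ and $H_0$. Moreover, for $1\le t_1\le t_2$,
$$\I(t_1)\le C,\qquad\I(t_2)\le\I(t_1)+C\e\,(t_2-t_1).$$
\end{theo}

\noindent
In particular $1-\e f\ge1-2C\e$ for $t\ge1$, even if $f_0=\e^{-1}$ on a set of positive measure. Higher regularity follows.

\begin{theo}\label{sobolev}
Let Assumptions \ref{hyp} hold with $\Se(f_0)\ge S_0>0$. Let $t_0>0$, $k\in\mathbb N$, $\ell\ge0$ and $s=12k+2\ell+11$. There is $C$, depending only on $H_0,\mm_0,S_0,t_0,k,\ell$, such that for all $t\ge t_0$ and $v_0\in\R^3$,
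$$\|f(t)\|_{H^k(B_1(v_0))}\le C\langle v_0\rangle^{3k+2},\qquad\|f(t)\|^2_{H^k_\ell}\le C\,e^{Ct}\,m_s(f_0)^{1/2}.$$
If $\e\le\e_\star$, the factor $e^{Ct}$ can be omitted and $C$ does not depend on $S_0$.
\end{theo}

\begin{rmq}
The exponent $N$ produced by the proof is large, and we have not tried to optimize it or the number $18$. For the classical equation, \cite{Xu} needs no moment beyond the energy, and we do not reach that generality for $\e>0$.
\end{rmq}

\noindent
We turn to the second question. Given a concave function $\mu\in C^\infty([0,\e^{-1}))$, positive on $(0,\e^{-1})$, set
$$\I_\mu(f)=\int_{\{0<f<1/\e\}}\frac{|\nabla f|^2}{\mu(f)}\dd v.$$
The choice $\mu(r)=r$ gives the classical Fisher information and $\mu(r)=r(1-\e r)$ gives $\I$. Concavity of $\mu$ is the condition which makes the integrand convex. Zhu \cite{Zhu} studied a Fisher information with the mobility $r(1-\e r)$ for the Fermi-Dirac-Fokker-Planck equation, where it decreases under a suitable upper bound on the datum and may increase otherwise. For \eqref{LFD}, monotonicity fails arbitrarily close to equilibrium.

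\begin{theo}\label{nonmono}
Let $\e>0$, $\lambda\ge0$ and let $\mu$ be as above. For every $\alpha\in\R$, with at most one exception, and every $\beta>0$, there are data $f_0$ with $f_0-\mathcal M_{\alpha,\beta}$ arbitrarily small in $C_c^\infty(\R^3)$ such that
$$(\I_\mu-\lambda\Se)(f(t))>(\I_\mu-\lambda\Se)(f_0)\qquad\text{for all small }t>0.$$
There is no exceptional $\alpha$ when $\mu(r)=r$ or $\mu(r)=r(1-\e r)$.
\end{theo}

\noindent
So the error term in Theorem \ref{main} (iii) cannot simply be dropped. The theorem says nothing about functionals outside this class, for instance nonlocal ones.

\subsection{Organization of the paper}
Section \ref{sec:cauchy} deals with ellipticity, well-posedness and entropy production. Section \ref{sec:mom} contains the $L^1$ and $L^2$ moment estimates, and Section \ref{sec:fisher} the study of the Fisher information. Theorems \ref{main} and \ref{sobolev} are proved in Section \ref{sec:proof}, and Theorem \ref{nonmono} in Section \ref{sec:non}. A local Sobolev estimate is postponed to Appendix \ref{app}.

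\section{Cauchy theory}\label{sec:cauchy}

\subsection{Uniform ellipticity of the diffusion matrix}
Set $A=a*F$ and $b=(\nabla\cdot a)*f$. Since $\nabla\cdot a=-2z|z|^{-3}$, we have $\nabla\cdot b=-8\pi f$ and
\begin{equation}\label{forms}
\Q(f)=\nabla\cdot(A\nabla f-Fb)=A:\nabla^2f+\big(\nabla\cdot A-(1-2\e f)b\big)\cdot\nabla f+8\pi fF.
\end{equation}
As $0\le F\le f$, we have $|A|\le C|\cdot|^{-1}*f$ and $|\nabla A|+|b|\le C|\cdot|^{-2}*f$. Splitting the kernels at $|z|=1$, and using the Hardy-Littlewood-Sobolev inequality for the last bound, we get
\begin{equation}\label{coef1}
\|A\|_\infty\le C(\|f\|_1+\|f\|_2),\qquad\big\||\cdot|^{-2}*g\big\|_\infty\le C(\|g\|_1+\|g\|_4),\qquad\|b\|_6\le C\|f\|_2.
\end{equation}
If $f\le K$ with $K\ge1$, and $m_{18}(f)\le\mm$, then
\begin{equation}\label{coef2}
\big\||\cdot|^{-2}*(f\langle\cdot\rangle^3)\big\|_\infty\le C_\mm K,\qquad\jv|A|+\jv^2\big(|\nabla A|+|b|\big)\le C_\mm K.
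\end{equation}
The first bound comes from \eqref{coef1}. For the second one, the region $|z|\ge\jv/2$ is controlled by the mass. In the complement $\jv\le2\langle v_*\rangle$, and the first bound applies.

The lower bound on $A$ is in the line of \cite{DV,ABL}.

\begin{lem}\label{ell}
Let $0\le f\le\e^{-1}$ satisfy \eqref{norm}. Then $A\ge\kappa\jv^{-3}\,\mathrm{Id}$ in each of the following cases.

(i) $H(f)\le H_0+1$ and $\e\le\e_1$. Here $\e_1,\kappa>0$ depend only on $H_0$.

(ii) $\Se(f)\ge S_0>0$ and $\e\ge\e'>0$. Here $\kappa>0$ depends only on $S_0$ and $\e'$.
\end{lem}

\begin{proof}
We first find a function $0\le g\le\min(F,L)$, supported in a ball $B_R$, with $\int g\ge\eta>0$.

In case (i), $\int f\log_+f$ is bounded in terms of $H_0$, so $\int_{\{f>L\}}f\le1/4$ for some $L=L(H_0)$. Take $\e_1=1/(2L)$, $R=4$, $\eta=1/4$ and $g=\frac12f\mathbf 1_{\{f\le L\}}\mathbf 1_{B_R}$.

In case (ii), use $-r\log r-(1-r)\log(1-r)\le C(r(1-r))^{4/5}$ and H\"older's inequality:
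$$S_0\le C\e^{-1/5}\int F^{4/5}\le C\e^{-1/5}\Big(\int F\jv\Big)^{4/5}\le C\e^{-1/5}\Big(\int F\Big)^{2/5}.$$
Thus $\int F$ is bounded below and $F\le1/\e'$. By the energy bound, $g=F\mathbf 1_{B_R}$ works for $R$ large.

A slab of width $2\delta$ meets $B_R$ in a set of volume at most $2\pi R^2\delta$. With $\delta=\eta/(4\pi R^2L)$ this gives
\begin{equation}\label{slab}
\int g(w)\,(e'\cdot w-c)^2\dd w\ge\tfrac12\eta\delta^2\qquad\forall\,e'\in\mathbb S^2,\ c\in\R.
\end{equation}
Finally, for orthogonal unit vectors $e,e'$ and $|w|\le R$, we have $a(v-w)e\cdot e\ge(1+R)^{-3}\jv^{-3}(e'\cdot(v-w))^2$. Multiply by $g(w)$ and integrate.
\end{proof}

\subsection{Well-posedness}\label{sec:wp}
We quote the results of \cite[Section 1.1]{GGZ}, after rescaling time and $f$.

\begin{theo}[\cite{GGZ}]
Let $0\le f_0\le\e^{-1}$ with $\Se(f_0)>0$ and $m_{12}(f_0)<\infty$. Then \eqref{LFD} has a unique weak solution $f\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ with $0\le f\le\e^{-1}$, test functions being taken in $H^1$. It conserves mass, momentum and energy, $\Se(f(t))$ is nondecreasing, and $f$ is smooth on $(0,\infty)\times\R^3$.
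\end{theo}

\noindent
The next lemma is qualitative and serves to justify our computations.

\begin{lem}\label{qual}
Under Assumptions \ref{hyp}, $f\in C^1((0,\infty);\Sch)$, and $f\jv^s\in C([0,\infty);L^1)$ for all $s$.
\end{lem}

\begin{proof}
In this proof constants may depend on $\e$. The coefficients $A$, $\nabla A$ and $b$ are bounded. The test functions $\varphi_n=\jv^s(1+|v|^2/n)^{-s/2-1}$ satisfy $|\nabla\varphi_n|+|\nabla^2\varphi_n|\le C_s\varphi_n$, so that
$$\dt\int f\varphi_n=\int f\,\nabla\cdot(A\nabla\varphi_n)+\int Fb\cdot\nabla\varphi_n\le C\int f\varphi_n.$$
Hence all moments are locally bounded in time. With the continuity in $L^2$, this gives the second claim. By Lemma \ref{ell} (ii) and Lemma \ref{local}, $f$ is bounded in $\Sch$ on compact subsets of $(0,\infty)$. The first claim then follows from \eqref{forms}.
\end{proof}

\subsection{Entropy production}
For $g\ge0$ of class $C^2$, a Taylor expansion in the direction $-\nabla g(v)$ gives Glaeser's inequality
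\begin{equation}\label{glaeser}
|\nabla g(v)|^2\le g(v)\Big(4g(v)+2\sup_{B_1(v)}|\nabla^2g|\Big).
\end{equation}
Apply it to $f$, and to $\e^{-1}-f$ on the compact set $\{\e f\ge1/2\}$. It shows that $F|q|^2$ is bounded and rapidly decreasing, locally uniformly in $t>0$. We may therefore test \eqref{LFD} with $\log\frac{f+\eta}{1-\e f+\eta}$ and let $\eta\to0$, which yields $\dt\Se(f)=\D(f)$ for $t>0$.

Since $-r\le(1-r)\log(1-r)\le0$, we have $H(f)-1\le-\Se(f)-\log\e\le H(f)$. Also $H(f)\ge-\frac32\log(2\pi e)$ under \eqref{norm}. Hence, for every $\e>0$,
\begin{equation}\label{entropy}
H(f(t))\le H_0+1,\qquad\int_0^\infty\D(t)\dd t\le H_0+6.
\end{equation}
In particular Lemma \ref{ell} (i) applies at all times when $\e\le\e_1$. The next estimate is due to Desvillettes \cite{Des} for $\e=0$, and quantum versions appear in \cite{ABDL0}. We include a proof to make the dependence of the constant clear.

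\begin{lem}\label{desv}
If $\e\le\e_1$ and $t>0$, then $\|\jv^{-3}f(t)\|_3\le C(1+\D(t))$, with $C$ depending only on $H_0$.
\end{lem}

\begin{proof}
Let $\bar w$ be the barycentre of $Fe^{-|w|^2}$, and let $\Theta=\int Fe^{-|w|^2}(w-\bar w)\otimes(w-\bar w)\dd w$. By \eqref{slab} and the properties of $g$, $|\bar w|\le C$ and $\Theta\ge c\,\mathrm{Id}$. The functions $\psi_j(w)=e^{-|w|^2}(w-\bar w)_j$ satisfy $\int F\psi_j=0$, so
$$\int F_*\psi_j(v_*)\,\Omega\dd v_*=-(\Theta e_j)\times q-\int\psi_j(v_*)\,(v-v_*)\times\nabla f_*\dd v_*.$$
After an integration by parts, the last term is bounded by $C\jv$. Since $\sum_j|\Theta e_j\times q|^2\ge2c^2|q|^2$, the Cauchy-Schwarz inequality gives
$$|q|^2\le C\jv^2+C\jv^3\int F_*|z|^{-3}|\Omega|^2\dd v_*.$$
Multiplying by $F\jv^{-3}$, we obtain $\int\jv^{-3}F|q|^2\le C(1+\D)$. As $4|\nabla\sqrt f|^2\le F|q|^2$, Sobolev's inequality for $\jv^{-3/2}\sqrt f$ concludes the proof.
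\end{proof}

\section{Moments and short time regularity}\label{sec:mom}

\subsection{$L^1$ moments}
The aim of this subsection is to show that moments stay bounded, with no loss of order, as long as the solution is not saturated.

\begin{prop}\label{mom}
Let $s\ge1$. There is $C_s$, depending only on $s$ and $H_0$, such that:

(i) $m_s(t)\le e^{C_s(1+t)}m_s(0)$ for all $t\ge0$;

(ii) if $T\ge1$ and $\e f\le1/2$ on $[1,T]\times\R^3$, then $m_s(T)\le C_s\,m_s(1)$.
\end{prop}

\noindent
We need a differential inequality valid for a whole class of weights. The use of $\D$ near the diagonal is borrowed from \cite{CDH}.

\begin{lem}\label{weight}
Let $\varphi>0$ be smooth and radial, with
\begin{equation}\label{class}
\jv|\nabla\varphi|+\jv^2|\nabla^2\varphi|\le L\varphi,\qquad v\cdot\nabla\varphi\ge|v|^2\jv^{-2}\varphi.
\end{equation}
Then, for $t>0$ and with $C$ depending only on $L$,
$$\int\Q(f)\varphi\le-\int F\varphi\jv^{-3}+C\int f\varphi\jv^{-4}+C\D^{1/2}\int f\varphi\jv^{-2}.$$
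\end{lem}

\begin{proof}
By \eqref{class}, $\varphi$ and $\varphi_*$ are comparable whenever $\jv$ and $\langle v_*\rangle$ are. In that case
\begin{equation}\label{lip}
|\nabla\varphi-\nabla\varphi_*|\le C|z|\,\varphi\jv^{-2},
\end{equation}
by the mean value theorem if $|z|\le\jv/2$, and by the bound on $\nabla\varphi$ otherwise. Write
$$\int\Q(f)\varphi=-\frac12\iint FF_*\,a(z)(q-q_*)\cdot(\nabla\varphi-\nabla\varphi_*).$$
Split $a=\chi a+\tilde a$, where $0\le\chi\le1$ is smooth and radial, equal to $1$ on $B_{1/2}$ and supported in $B_1$. By the Cauchy-Schwarz inequality and \eqref{lip}, the contribution of $\chi a$ is at most $C\D^{1/2}\int f\varphi\jv^{-2}$.

Since $a(z)z=0$, we have $\tilde b:=\nabla\cdot\tilde a=-2(1-\chi)z|z|^{-3}$. Integrating by parts, the contribution of $\tilde a$ equals
$$\iint\Big[fF_*\,\tilde a:\nabla^2\varphi+(fF_*+Ff_*)\,\tilde b\cdot\nabla\varphi\Big]\dd v\dd v_*,$$
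where $|\tilde a|\le C$ and $|\tilde b|\le C\langle z\rangle^{-2}$. Call a term negligible if it is bounded by $C\int f\varphi\jv^{-4}$.

Consider first the region $|v_*|>|v|/2$, in which $f_*$ has mass at most $C\jv^{-2}$. The term in $\tilde a$ is negligible there. On $\{|v_*|\ge2|v|\}$ we have $|\tilde b|\le C\jv^{-2}$, so the term in $\tilde b$ is negligible too. The set $\{|v|/2<|v_*|<2|v|\}$ is symmetric and $\tilde b$ is odd. On this set we may therefore replace $\nabla\varphi$ by $\frac12(\nabla\varphi-\nabla\varphi_*)$, and \eqref{lip} shows that the result is negligible.

It remains to treat $|v_*|\le|v|/2$. The part $|v|\le5$ is negligible, and so is $\int_{|v|\le5}F\varphi\jv^{-3}$. For $|v|>5$ we have $\chi(z)=0$. Replacing $z$ by $v$ in the kernels changes the integrand by at most $Cff_*|v_*|\varphi\jv^{-4}$, which is negligible. For radial $\varphi$,
$$a(v):\nabla^2\varphi=2|v|^{-3}\,v\cdot\nabla\varphi=-(\nabla\cdot a)(v)\cdot\nabla\varphi.$$
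The terms containing $fF_*$ thus cancel. We are left with $-2Ff_*|v|^{-3}v\cdot\nabla\varphi\le-2Ff_*\varphi\jv^{-3}$, and $\int_{|v_*|\le|v|/2}f_*\ge1-12/25>1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mom}]
With $\varphi=\jv^s$, Lemma \ref{weight} gives $m_s'\le C(1+\D)m_s$, and (i) follows from \eqref{entropy}.

Under the hypothesis of (ii), $F\ge f/2$. For $\varphi$ satisfying \eqref{class}, we have
$$C\int f\varphi\jv^{-4}\le\frac18\int f\varphi\jv^{-3}+C'\varphi(0),\qquad C\D^{1/2}\int f\varphi\jv^{-2}\le\frac18\int f\varphi\jv^{-3}+C'\D\int f\varphi.$$
Therefore
$$\int\Q(f)\varphi\le-\frac14\int f\varphi\jv^{-3}+C'\varphi(0)+C'\D\int f\varphi.$$
As in the theory of subgeometric ergodicity (see e.g.\ \cite{DFG}), we spend the weak friction on a time dependent weight. Take
$$\varphi(t,v)=\jv^{s+6}\Big(\jv^3+\tfrac{T-t}8\Big)^{-2},\qquad1\le t\le T.$$
It satisfies \eqref{class} with $L=L(s)$, and $\partial_t\varphi\le\frac14\varphi\jv^{-3}$. Hence
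$$\dt\int f\varphi\le C'\big(1+\tfrac{T-t}8\big)^{-2}+C'\D\int f\varphi.$$
The first term has time integral at most $8C'$. Moreover $\varphi(1,\cdot)\le\jv^s=\varphi(T,\cdot)$ and $m_s\ge1$. Gronwall's lemma and \eqref{entropy} give (ii).
\end{proof}

\subsection{$L^2$ moments and the $L^\infty$ bound}
In the spirit of \cite[Section 3.1]{ABL}, we consider
$$\MM(t)=\int f^2\jv^{9/2},\qquad\DD(t)=\big\|\nabla(f\jv^{3/4})\big\|_2^2.$$
An $L^2$ moment and an $L^1$ moment together control $\|f\|_\infty$ for a short time. For $\e=0$, see \cite{GGL} for estimates of this kind.

\begin{prop}\label{short}
Let $\e\le\e_1$ and $\mm\ge1$. There are $c_1\in(0,\frac12]$ and $C_1\ge1$, depending only on $H_0$ and $\mm$, with the following property. Let $t_1>0$, $Y\ge1+\MM(t_1)$ and $\theta=c_1Y^{-2}$, and assume that $m_{18}\le\mm$ on $[t_1,t_1+\theta]$. Then
$$1+\MM\le2Y\ \text{ on }[t_1,t_1+\theta],\qquad\|f\|_\infty\le C_1Y^5\ \text{ on }[t_1+\theta/2,t_1+\theta].$$
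\end{prop}

\begin{proof}
\emph{Step 1.} Let $w=\jv^{9/2}$ and $P=f^2/2-\e f^3/3\in[0,f^2/2]$, so that $F\nabla f=\nabla P$. Then
$$\tfrac12\MM'+\int wA\nabla f\cdot\nabla f=-\int fA\nabla f\cdot\nabla w+8\pi\int wfP+\int(fF-P)\,b\cdot\nabla w.$$
Young's inequality and Lemma \ref{ell} give
$$\MM'+c\,\DD\le C(1+\|A\|_\infty)\MM+C\int f^3\jv^{9/2}+C\int f^2|b|\jv^{7/2}.$$
By H\"older's and Sobolev's inequalities and \eqref{coef1},
\begin{align*}
\int f^3\jv^{9/2}&\le\|f\jv^{3/4}\|_6^{3/2}\|f\jv^{9/4}\|_2^{3/2}\le C\DD^{3/4}\MM^{3/4},\\
\int f^2|b|\jv^{7/2}&\le\|b\|_6\|f\jv^{3/4}\|_6^{1/2}\|f\jv^{9/4}\|_2^{3/2}\le C\DD^{1/4}\MM^{5/4}.
\end{align*}
Thus $\MM'+\frac c2\DD\le C(1+\MM)^3$. If $c_1$ is small, then $1+\MM\le2Y$ on $[t_1,t_1+\theta]$ and $\int_{t_1}^{t_1+\theta}\DD\le CY$. Since $\int f^{10/3}\le\|f\|_6^2\|f\|_2^{4/3}$, we get
\begin{equation}\label{103}
\int_{t_1}^{t_1+\theta}\!\!\int f^{10/3}\le CY^{5/3}.
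\end{equation}

\emph{Step 2.} We use De Giorgi's iteration. For $K\ge1/\theta$, set
$$\ell_n=K(1-2^{-n-1}),\quad f_n=(f-\ell_n)_+,\quad s_n=t_1+\tfrac\theta2(1-2^{-n}),\quad Z_n=\int_{s_n}^{t_1+\theta}\!\!\int f_n^3.$$
Test the equation with $f_{n+1}$. We have $F\nabla f_{n+1}=\nabla P_n$ for a function $P_n$ of $f$ with $0\le P_n\le ff_{n+1}$. Hence
$$\frac12\dt\int f_{n+1}^2+\kappa\int\jv^{-3}|\nabla f_{n+1}|^2\le8\pi\int f^2f_{n+1}.$$
On $\{f_{n+1}>0\}$ we have $K\le2^{n+2}f_n$ and $f\le2^{n+3}f_n$. It follows that $\int f^2f_{n+1}\le C4^n\int f_n^3$ and $\int f_{n+1}^2\le2^{n+2}K^{-1}\int f_n^3$. Integrate in time, average over the starting time in $[s_n,s_{n+1}]$, and use Sobolev's inequality and $K\theta\ge1$:
$$\sup_{[s_{n+1},t_1+\theta]}\|f_{n+1}\|_2^2+\int_{s_{n+1}}^{t_1+\theta}\|\jv^{-3/2}f_{n+1}\|_6^2\le C4^nZ_n.$$
The $L^1$ moment compensates for the degenerate weight, because for $0\le g\le f$,
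$$\int g^3\le\|\jv^{-3/2}g\|_6^2\,\|\jv^3g\|_{3/2}\le\|\jv^{-3/2}g\|_6^2\,\|g\|_2^{2/3}\,m_9(f)^{1/3}.$$
Therefore $Z_{n+1}\le C8^nZ_n^{4/3}$, and $Z_n\to0$ as soon as $Z_0$ is below a constant depending on $H_0$ and $\mm$. By \eqref{103}, $Z_0\le CK^{-1/3}Y^{5/3}$. The choice $K=C_1Y^5$, with $C_1\ge1/c_1$ large, gives the result.
\end{proof}

\section{The Fisher information away from saturation}\label{sec:fisher}

The goal of this section is the following result.

\begin{prop}\label{fisher}
Let $\e\le\e_1$, $0<t_1<t_2\le t_1+1$ and $K\ge1$ with $\e K\le1/20$. Assume that $f\le K$ and $m_{18}\le\mm$ on $[t_1,t_2]$. Then, with $C$ depending only on $H_0$ and $\mm$,
\begin{gather}
\int_{t_1}^{t_2}\I\dd t\le CK^3,\label{gen}\\
\I(t_2)\le\I(t_1)+C\e K^3\int_{t_1}^{t_2}\I(1+\I)\dd t.\label{almost}
\end{gather}
\end{prop}

\subsection{An identity for the dissipation}
In this subsection $f$ is a fixed function. We call it \emph{admissible} if it is smooth and positive, $\e f\le1/10$, $f\jv^{22}$ is bounded, and all derivatives of $\log f$ of order at least one are bounded. Set
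$$h=\log\frac f{1-\e f},\qquad F'=1-2\e f,\qquad G=FF_*,\qquad r=|z|.$$
Then $q=\nabla h$, and the first variation of $\I$ at $f$ is $\Lambda(f)=-2\Delta h-F'|q|^2$. We denote by $\nabla_6$ and $\Delta_6$ the gradient and the Laplacian in $(v,v_*)\in\R^6$.

\begin{lem}\label{identity}
For admissible $f$, one has $\int\Lambda(f)\Q(f)=-T_1-2\e T_2-2\e T_3$, where
\begin{gather*}
T_1=\iint G\sum_{k=1}^3\nabla_6(r^{-3}\Omega_k)\cdot\nabla_6\Omega_k,\qquad T_2=\iint G\,r^{-3}(f-f_*)\,\Omega\cdot(q\times q_*),\\
T_3=\int F^2|q|^2\,(Aq-b)\cdot q.
\end{gather*}
\end{lem}

\begin{proof}
Following \cite{GS}, consider the vector fields $X_k=(e_k\times z)\cdot(\nabla_v-\nabla_{v_*})$. They generate rotations of $\R^6$, so they commute with $\Delta_6$. With $U=h+h_*$ we have $\Omega_k=X_kU$. Moreover $a(z)=r^{-3}\sum_k(e_k\times z)\otimes(e_k\times z)$. Summing over $k$ throughout, the symmetrized weak form gives
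\begin{align*}
\int\Lambda\,\Q(f)&=-\frac12\iint Gr^{-3}\,\Omega_k\,X_k(\Lambda+\Lambda_*)\\
&=\iint Gr^{-3}\,\Omega_k\,\Delta_6\Omega_k+\frac12\iint Gr^{-3}\,\Omega_k\,X_k\big(F'|q|^2+F'_*|q_*|^2\big).
\end{align*}
Near the diagonal, $\Omega=O(r^2)$ and $\nabla_6\Omega=O(r)$. We may thus integrate by parts in the first term. Since $\nabla_6G=G\,(F'q,F'_*q_*)$, this term equals
$$-T_1-\iint Gr^{-3}\,\Omega_k\big(F'q\cdot\nabla_v\Omega_k+F'_*q_*\cdot\nabla_{v_*}\Omega_k\big).$$
For the second term, note that $\nabla F'=-2\e Fq$ and $\int F_*\,a(z)(q-q_*)\dd v_*=Aq-b$. By symmetry in $(v,v_*)$, it equals
$$\iint Gr^{-3}\,\Omega_k\big(F'q\cdot X_kq+F'_*q_*\cdot X_kq_*\big)-2\e T_3.$$
Differentiating $\Omega_k=(e_k\times z)\cdot(q-q_*)$, we find
$$\nabla_v\Omega_k=X_kq+(q-q_*)\times e_k,\qquad\nabla_{v_*}\Omega_k=X_kq_*-(q-q_*)\times e_k.$$
The terms containing $X_kq$ and $X_kq_*$ therefore cancel. Besides $-T_1-2\e T_3$, there remains
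$$-\iint Gr^{-3}\,\Omega\cdot\big[(F'q-F'_*q_*)\times(q-q_*)\big].$$
The bracket equals $(F'_*-F')\,q\times q_*=2\e(f-f_*)\,q\times q_*$, which gives $-2\e T_2$.
\end{proof}

\noindent
To bound $T_1$ from below we use the following inequality of Guillen and Silvestre \cite[Section 9]{GS}. Let $L_k=(e_k\times\sigma)\cdot\nabla_\sigma$ on $\mathbb S^2$. For every smooth \emph{even} function $u$ on $\mathbb S^2$,
\begin{equation}\label{GS}
\sum_k\int_{\mathbb S^2}e^u\,|\nabla_\sigma L_ku|^2\dd\sigma\ge\frac{19}4\sum_k\int_{\mathbb S^2}e^u\,(L_ku)^2\dd\sigma.
\end{equation}
The Coulomb potential only requires the constant $9/4$. We spend the margin on a bounded change of the weight, as in the perturbation lemma of Holley and Stroock \cite{HS}, and on the term $T_2$.

\begin{lem}\label{static}
Let $f$ be admissible, with $f\le K$, $K\ge1$, $\e K\le1/10$, $m_{18}(f)\le\mm$ and $A\ge\kappa\jv^{-3}\mathrm{Id}$. Then, with $C$ depending only on $\kappa$ and $\mm$,
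$$\int\Lambda(f)\Q(f)\le C\e K^3\,\I(f)\big(1+\I(f)\big).$$
\end{lem}

\begin{proof}
Use the variables $x=(v+v_*)/2$ and $z=r\sigma$. Then
$$\nabla_6\phi\cdot\nabla_6\psi=\tfrac12\nabla_x\phi\cdot\nabla_x\psi+2\nabla_z\phi\cdot\nabla_z\psi,\qquad\Omega_k=2L_kU.$$
Dropping the derivatives in $x$ and completing a square,
\begin{align*}
\sum_k\nabla_6(r^{-3}\Omega_k)\cdot\nabla_6\Omega_k&\ge2r^{-3}\Big(|\partial_r\Omega|^2-\frac3r\,\Omega\cdot\partial_r\Omega+\frac{|\nabla_\sigma\Omega|^2}{r^2}\Big)\\
&\ge2r^{-5}\Big(|\nabla_\sigma\Omega|^2-\frac94|\Omega|^2\Big).
\end{align*}
For fixed $(x,r)$, the function $U$ is even in $\sigma$. Furthermore $G=e^U(1-\e f)^2(1-\e f_*)^2$, so $(9/10)^4e^U\le G\le e^U$. Since $(9/10)^4\cdot19/4>11/4$, inequality \eqref{GS} gives $\int_{\mathbb S^2}G|\nabla_\sigma\Omega|^2\ge\frac{11}4\int_{\mathbb S^2}G|\Omega|^2$. Hence
$$T_1\ge\iint Gr^{-5}|\Omega|^2.$$
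By Young's inequality, $(f-f_*)^2\le f^2+f_*^2$ and symmetry,
$$-T_1-2\e T_2\le\e^2\iint Gr^{-1}(f-f_*)^2|q|^2|q_*|^2\le2\e^2\,\I\,\sup_{v_*}\int\frac{f^2F|q|^2}{|v-v_*|}\dd v.$$
Let $\mathcal R=\int\jv^{-3}F^2|q|^4$. By the Cauchy-Schwarz inequality and \eqref{coef2}, the supremum is at most
$$\mathcal R^{1/2}\sup_{v_*}\Big(\int\frac{f^4\jv^3}{|v-v_*|^2}\dd v\Big)^{1/2}\le CK^2\mathcal R^{1/2}.$$
Thus $-T_1-2\e T_2\le\e\kappa\mathcal R+C\e^3K^4\I^2$.

The quantity $\mathcal R$ is paid for by $T_3$, whose leading part has the good sign. Indeed, by ellipticity, Young's inequality and \eqref{coef2},
$$-2\e T_3\le-\e\kappa\mathcal R+\frac\e\kappa\int F^2|q|^2\jv^3|b|^2\le-\e\kappa\mathcal R+C\e K^3\I.$$
Add the two estimates and use $\e^3K^4\le\e K^3$.
\end{proof}

\subsection{Proof of Proposition \ref{fisher}}
\emph{Proof of \eqref{gen}.} Let $w=\jv^3$ and $\Phi(r)=2(\sqrt{r+\eta}-\sqrt\eta)\le2\sqrt r$, with $\eta>0$. Then
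$$\dt\int w\,\Phi(f)=\frac12\int\frac{w\,(A\nabla f-Fb)\cdot\nabla f}{(f+\eta)^{3/2}}+\int\Phi(f)\,\nabla\cdot(A\nabla w)+\int\frac{F\,b\cdot\nabla w}{\sqrt{f+\eta}}.$$
We have $w(A\nabla f-Fb)\cdot\nabla f\ge\frac\kappa2|\nabla f|^2-C\jv^6f^2|b|^2$. With \eqref{coef2} this yields
$$\dt\int w\,\Phi(f)\ge\frac\kappa4\int\frac{|\nabla f|^2}{(f+\eta)^{3/2}}-CK^2\int\jv^2\sqrt f.$$
Note that $\int\jv^3\sqrt f\le Cm_{10}^{1/2}$. Integrating in time and letting $\eta\to0$, we get
$$\int_{t_1}^{t_2}\!\!\int_{\{f>0\}}|\nabla f|^2f^{-3/2}\le CK^2.$$
Since $1/F\le2K^{1/2}f^{-3/2}$ on $\{f>0\}$, this proves \eqref{gen}.

\medskip\noindent
\emph{Proof of \eqref{almost}.} For small $\eta>0$, the function $f_\eta=f+\eta\jv^{-22}$ is admissible at each time in $[t_1,t_2]$, by Lemma \ref{qual}. It satisfies $f_\eta\le2K$ and $m_{18}(f_\eta)\le2\mm$. Its diffusion matrix dominates that of $f$, because $r(1-\e r)$ increases on $[0,1/(2\e)]$. By Lemma \ref{static},
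$$\dt\I(f_\eta)=\int\Lambda(f_\eta)\Q(f)\le C\e K^3\,\I(f_\eta)\big(1+\I(f_\eta)\big)+\int|\Lambda(f_\eta)|\,|\Q(f)-\Q(f_\eta)|.$$
Let $C_f$ denote constants which depend on the solution on $[t_1,t_2]$ but not on $\eta$. The second form in \eqref{forms} gives $|\Q(f)-\Q(f_\eta)|\le C_f\,\eta\jv^{-22}$. So the last integrand is at most
$$C_f\,\frac{\eta\jv^{-22}}{f_\eta}\Big(|\nabla^2f_\eta|+\frac{|\nabla f_\eta|^2}{f_\eta}\Big).$$
The fraction in front is at most $1$ and tends to zero on $\{f>0\}$. The parenthesis is at most $C_f\jv^{-22}$ by \eqref{glaeser}. It tends to zero almost everywhere on $\{f=0\}$, since $\nabla f$ and $\nabla^2f$ vanish almost everywhere on that set. By dominated convergence, the error tends to zero in $L^1(t_1,t_2)$. For the same reasons $\I(f_\eta)\to\I(f)$ boundedly on $[t_1,t_2]$. Integrate in time and let $\eta\to0$. \qed

\section{Estimates uniform in the quantum parameter}\label{sec:proof}

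We now close the loop described in the introduction, first on a bounded time interval. The idea of starting from a time of moderate entropy production is familiar from the classical theory, see \cite{Des,DGGL}.

\begin{prop}\label{window}
There is a numerical exponent $N\ge1$ and, for each $\mm\ge1$, a constant $C_\star\ge\max(1,1/\e_1)$ depending only on $H_0$ and $\mm$, with the following property. If $0<\tau\le\min(1,T)$, $\e\le\tau^N/C_\star$ and $m_{18}\le\mm$ on $[T-\tau,T]$, then
$$\|f(T)\|_\infty+\I(T)\le C_\star\tau^{-N}.$$
\end{prop}

\begin{proof}
Assume $\e\le\e_1$. The further smallness conditions on $\e$ are collected at the end.

\emph{Step 1: entering the non saturated region.} By \eqref{entropy}, there is $t_1\in(T-\tau,T-\tau/2)$ with $\D(t_1)\le C/\tau$. By Lemma \ref{desv} and the Cauchy-Schwarz inequality,
$$1+\MM(t_1)\le1+\|\jv^{-3}f(t_1)\|_3^{3/2}\,m_{18}(t_1)^{1/2}\le Y:=C\tau^{-3/2}.$$
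Let $\theta=c_1Y^{-2}\le\tau/2$. By Proposition \ref{short}, $1+\MM\le2Y$ on $[t_1,t_1+\theta]$, and $f\le K_1:=C_1Y^5$ on $[t_1+\theta/2,t_1+\theta]$. If $\e K_1\le1/20$, then \eqref{gen} provides $t_2\in[t_1+\theta/2,t_1+\theta]$ such that
$$\I(t_2)\le J:=CK_1^3/\theta,\qquad J\ge1.$$

\emph{Step 2: staying there.} Sobolev's inequality gives $\|f\|_3\le C\I$, and $\MM\le\|f\|_3^{3/2}m_9^{1/2}$. So there is $Y_2=CJ^{3/2}\ge2Y$ such that, on $[T-\tau,T]$,
\begin{equation}\label{implic}
\I(t)\le2J\quad\Longrightarrow\quad1+\MM(t)\le Y_2.
\end{equation}
Set $\theta_2=c_1Y_2^{-2}\le\theta/4$ and $K_2=C_1Y_2^5\ge K_1$. Let $T'$ be the largest time in $[t_2,T]$ such that $f\le2K_2$ on $[t_2,T']$. Assume that
\begin{equation}\label{small}
2\e K_2\le\tfrac1{20},\qquad C\e(2K_2)^3(1+2J)\le\tfrac12,
\end{equation}
where $C$ is the constant in \eqref{almost}. For $t\in[t_2,T']$, let
$$y(t)=J+C\e(2K_2)^3\int_{t_2}^t\I(1+\I).$$
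By \eqref{almost}, $\I\le y$, and so $y'\le y/2$ as long as $y\le2J$. As $e^{1/2}<2$, we conclude that $\I\le2J$ on $[t_2,T']$.

By \eqref{implic} and Step 1, $1+\MM\le Y_2$ on $[t_1,T']$. For $t\in[t_2,T']$ we have $t-\theta_2\ge t_1$. Proposition \ref{short}, started at time $t-\theta_2$, then gives $\|f(t)\|_\infty\le K_2$. Since $\|f(t)\|_\infty$ is continuous, $T'=T$. Thus $\|f(T)\|_\infty\le K_2$ and $\I(T)\le2J$.

Each of $K_1$, $J$, $K_2$ is a constant depending on $H_0$ and $\mm$, multiplied by a fixed negative power of $\tau$. Hence \eqref{small}, which implies $\e K_1\le1/20$, holds when $\e\le\tau^N/C_\star$ with $N$ and $C_\star$ large enough. The stated bound follows as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{mom}, there is $\mm\ge1$, depending only on $H_0$ and $\mm_0$, such that $m_{18}\le\mm$ on $[0,1]$, and on $[0,T]$ whenever $\e f\le1/2$ on $[1,T]$. Let $C_\star$ be the corresponding constant of Proposition \ref{window}, and set $\e_\star=1/(20C_\star)$.

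Let $t\in(0,1]$. If $\e\le t^N/C_\star$, Proposition \ref{window} with $T=\tau=t$ gives $\|f(t)\|_\infty\le C_\star t^{-N}$. Otherwise the same bound follows from $f\le\e^{-1}$.

Let now $t\ge1$. If $\e>\e_\star$, then $f\le20C_\star$. If $\e\le\e_\star$, then $\e f(1)\le1/20$. Let $T_\star>1$ be the supremum of the times $T$ such that $\e f\le1/2$ on $[1,T]$. On $[0,T_\star)$ we have $m_{18}\le\mm$. Proposition \ref{window} with $\tau=1$ gives
$$\|f(t)\|_\infty+\I(t)\le C_\star\qquad\text{for }1\le t<T_\star.$$
So $\e f\le1/20$ on $[1,T_\star)$, and $T_\star=\infty$ by continuity. This proves (i). Part (iii) follows from Proposition \ref{mom} and from \eqref{almost} with $K=C_\star$, applied on consecutive intervals of length at most one.

For (ii), testing the equation with $f^{p-1}$, $p\ge2$, gives $\dt\int f^p\le8\pi(p-1)\int f^{p+1}$. Integrating and letting $p\to\infty$,
$$\|f(t)\|_\infty\le\|f_0\|_\infty\exp\Big(8\pi\int_0^t\|f(s)\|_\infty\dd s\Big).$$
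Hence $\|f(t)\|_\infty\le2\|f_0\|_\infty$ for $t\le(16\pi\|f_0\|_\infty)^{-1}$. For later times we use (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
By Theorem \ref{main}, $f$ is bounded on $[t_0/2,\infty)$ independently of $\e$. Lemma \ref{ell} gives ellipticity, through case (i) if $\e\le\e_1$ and through case (ii) with $\e'=\e_1$ otherwise. Apply Lemma \ref{local} with $\tau=t_0/2$. The moment $m_s(t)$ is bounded by Proposition \ref{mom} (i), or by Theorem \ref{main} (iii) when $\e\le\e_\star$.
\end{proof}

\section{Failure of exact monotonicity}\label{sec:non}

We prove here Theorem \ref{nonmono}. The mechanism is that a Lyapunov functional must be critical at each equilibrium under the conservation laws, and $\I_\mu$ is not. We begin with this second fact.

\begin{lem}\label{crit}
Let $\Lambda_\mu$ be the first variation of $\I_\mu$ at $\mathcal M_{\alpha,\beta}$. For all $\alpha$ but at most one, and all $\beta$, the function $\Lambda_\mu$ is not an affine function of $|v|^2$. There is no exception if $\mu(r)=r$ or $\mu(r)=r(1-\e r)$.
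\end{lem}

\begin{proof}
Regard $f$, $F$ and $\Gamma:=F^2/\mu(f)>0$ as functions of $h=\log\frac f{1-\e f}\in\R$, and let a dot denote $\mathrm d/\mathrm dh$. Then $\dot f=F$ and $\I_\mu=\int\Gamma(h)|\nabla h|^2$. At $h=\alpha-\beta|v|^2$,
$$\Lambda_\mu=-\frac{2\Gamma\Delta h+\dot\Gamma|\nabla h|^2}F=4\beta\,\frac{3\Gamma-(\alpha-h)\dot\Gamma}F.$$
So $\Lambda_\mu$ is affine in $|v|^2$ if and only if the last fraction is affine in $h$ on $(-\infty,\alpha]$.

Suppose that this holds for two values $\alpha_1<\alpha_2$. By subtraction, $P_1=\dot\Gamma/F$ is a polynomial in $h$ on $(-\infty,\alpha_1]$, and then so is $P_2=\Gamma/F$. Differentiating $\Gamma=P_2F$ gives
$$2\e fP_2=\dot P_2+P_2-P_1.$$
The left side tends to zero as $h\to-\infty$ and the right side is a polynomial, so both vanish. Then $\Gamma=0$, a contradiction.

For the two special mobilities, the fraction equals $3-(\alpha-h)+o(1)$ as $h\to-\infty$. If it were affine, it would coincide with $3-(\alpha-h)$. For $\mu(r)=r(1-\e r)$ the difference is $2\e f(\alpha-h)\not\equiv0$. For $\mu(r)=r$ the difference at $h=\alpha$ is $-3\e f\ne0$.
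\end{proof}

\begin{proof}[Proof of Theorem \ref{nonmono}]
Fix a non exceptional $\alpha$, and $\beta>0$. For $\psi\in C_c^\infty(\R^3)$ and $\delta\ge0$, set
$$h_\delta=\alpha-\beta|v|^2+\delta\psi,\qquad g_\delta=\frac{e^{h_\delta}}{1+\e e^{h_\delta}},\qquad y=\frac{\nabla g_\delta}{\mu(g_\delta)}.$$
The first variation of $\mathcal F=\I_\mu-\lambda\Se$ at $g_\delta$ is
$$\Lambda^\delta=-2\nabla\cdot y-\mu'(g_\delta)|y|^2+\lambda(h_\delta+\log\e).$$
By concavity and positivity of $\mu$, either $\mu(0)>0$ or $\mu'(0)>0$, so $r/\mu(r)$ is smooth up to $r=0$. Consequently $\Lambda^\delta$ is the sum of an affine function of $|v|^2$ and of a Schwartz function. Also $\Lambda^\delta-\Lambda^0\to0$ in $C_c^\infty$ as $\delta\to0$.

Let $f$ be the solution with datum $g_\delta$. After scaling, Lemma \ref{qual} applies to it. We use
$$\frac{|\nabla f|^2}{\mu(f)}\ge2y\cdot\nabla f-\mu(f)|y|^2\ge2y\cdot\nabla f-\big[\mu(g_\delta)+\mu'(g_\delta)(f-g_\delta)\big]|y|^2.$$
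The right side is nonpositive where $f\in\{0,\e^{-1}\}$. Together with the concavity of $\Se$, this gives
$$\mathcal F(f(t))\ge\mathcal F(g_\delta)+\int\Lambda^\delta\,(f(t)-g_\delta).$$
By the conservation laws, only the Schwartz part of $\Lambda^\delta$ contributes to the last integral. As $f$ is bounded and continuous in $L^1$, the weak formulation shows that this integral is $C^1$ in $t\ge0$. Since $a(z)z=0$, its derivative at $t=0$ is $-\delta\,\mathcal E_\delta(\psi,\Lambda^\delta)$, where
$$\mathcal E_\delta(\phi,\phi')=\frac12\iint F_\delta F_{\delta*}\,a(z)(\nabla\phi-\nabla\phi_*)\cdot(\nabla\phi'-\nabla\phi'_*),\qquad F_\delta=g_\delta(1-\e g_\delta).$$

The function $\Lambda^0$ is radial, say $\nabla\Lambda^0=\omega(|v|)v$. Then
$$|z\times(\nabla\Lambda^0-\nabla\Lambda^0_*)|=|\omega-\omega_*|\,|v\times v_*|.$$
By Lemma \ref{crit}, $\omega$ is not constant, so $\mathcal E_0(\Lambda^0,\Lambda^0)>0$. Take $\psi=-\chi(\cdot/R)\Lambda^0$, with $\chi$ the cutoff of Lemma \ref{weight}. For $R$ large, $\mathcal E_0(\psi,\Lambda^0)<0$ by dominated convergence. Hence $-\delta\,\mathcal E_\delta(\psi,\Lambda^\delta)>0$ for all small $\delta>0$, and $f_0=g_\delta$ has the required property.
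\end{proof}

\appendix
\section{Local Sobolev estimates}\label{app}

The following lemma uses no result of the paper other than \eqref{coef1}, and requires no decay of the derivatives of $f$.

\begin{lem}\label{local}
Let $f$ be a smooth solution of \eqref{LFD} on $[T-\tau,T]\times\R^3$, with unit mass, $0\le f\le\min(K,\e^{-1})$ and $A\ge\kappa\jv^{-3}\mathrm{Id}$. Let $k\in\mathbb N$, $\ell\ge0$ and $s=12k+2\ell+11$. Then, with $C$ depending only on $K,\kappa,\tau,k,\ell$,
$$\|f(T)\|_{H^k(B_1(v_0))}\le C\langle v_0\rangle^{3k+2}\quad\forall\,v_0\in\R^3,\qquad\|f(T)\|_{H^k_\ell}^2\le C\,m_s(T)^{1/2}.$$
\end{lem}

\begin{proof}
Write $B_j=B_j(v_0)$. By \eqref{coef1}, $A$, $\nabla A$ and $b$ are bounded. The kernels of $\nabla A$ and $b$ are sums of an integrable function supported in the unit ball and of a function with bounded derivatives of all orders. We also recall Moser's inequality on a ball,
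$$\|\nabla^j\phi\,\nabla^{k-j}\psi\|_{L^2}\le C\big(\|\phi\|_{L^\infty}\|\psi\|_{H^k}+\|\psi\|_{L^\infty}\|\phi\|_{H^k}\big),\qquad0\le j\le k.$$
Since $\e f\le1$, it gives $\|F\|_{H^k(B_3)}\le C\|f\|_{H^k(B_3)}$. Therefore
$$\|\nabla A\|_{H^k(B_2)}+\|b\|_{H^k(B_2)}\le C\big(1+\|f\|_{H^k(B_3)}\big).$$
For $|\nu|=k$, the function $u=\partial^\nu f$ solves $\partial_tu=\nabla\cdot(A\nabla u+R)$, with
$$R=\partial^\nu(A\nabla f)-A\nabla u-\partial^\nu(Fb).$$
This is a sum of terms $\nabla^j(\nabla A)\,\nabla^{k-j}f$ and $\nabla^jF\,\nabla^{k-j}b$. Hence $\|R\|_{L^2(B_2)}\le C(1+\|f\|_{H^k(B_3)})$.

Let $s_k=T-2^{-k}\tau$. Multiply the equation by $\zeta^2u$, where the cutoff $\zeta$ equals $1$ on $[s_{k+1},T]\times B_1$ and vanishes for $t\le s_k$ and for $v\notin B_2$. Young's inequality gives
$$\|u(T)\|_{L^2(B_1)}^2+\langle v_0\rangle^{-3}\int_{s_{k+1}}^T\|\nabla u\|_{L^2(B_1)}^2\le C\langle v_0\rangle^3\int_{s_k}^T\big(1+\|f\|_{H^k(B_3)}^2\big).$$
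Cover $B_3$ by finitely many unit balls. By induction on $k$, $\int_{s_k}^T\|f\|_{H^k(B_1)}^2\le C\langle v_0\rangle^{6k}$ for every $v_0$, and the first estimate follows.

Finally $\|f(T)\|_{L^2(B_1)}^2\le C\,m_s(T)\langle v_0\rangle^{-s}$, so that by interpolation
$$\|f(T)\|_{H^k(B_1)}^2\le C\|f(T)\|_{L^2(B_1)}\|f(T)\|_{H^{2k}(B_1)}\le C\,m_s(T)^{1/2}\langle v_0\rangle^{6k+2-s/2}.$$
Multiply by $\langle v_0\rangle^\ell$ and integrate in $v_0$. The resulting exponent is $-7/2$, so the integral converges.
\end{proof}

\end{document}
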